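\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb}
\def\Tr{\operatorname{Tr}}
\def\Ad{\operatorname{Ad}}
\def\id{\operatorname{id}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\TT{\mathcal{T}}
\def\DD{\mathcal{D}}
\def\FF{\mathcal{F}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Selflessness and Inclusions of Finite Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that selflessness of tracial $C^*$-algebras passes both up and down inclusions of finite index, under necessary conditions on the traces. In particular, it is a commensurability invariant for groups with infinite conjugacy classes, which answers a question of Kunnawalkam Elayavalli. We also prove that a finite-index inclusion of selfless algebras is itself selfless exactly when the associated subfactor is irreducible. This is a selfless version of Popa's relative Dixmier theorem. No exactness or nuclearity is assumed.
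\end{abstract}
\maketitle

\section{Introduction}

A $C^*$-algebra $A$ with a faithful trace is selfless if its norm ultrapower contains a Haar unitary which, together with $A$, generates the reduced free product of $A$ and $C(\T)$. Robert introduced this property in \cite{r1}, and showed that it implies simplicity, uniqueness of the trace, stable rank one and strict comparison. It has since been verified for the reduced $C^*$-algebras of many groups \cite{agkp,o}, which are then called $C^*$-selfless. Hayes, Kunnawalkam Elayavalli, Patchell and Robert \cite{hkpr} call an inclusion $B\subset A$ selfless if the unitary can be found in the ultrapower of $B$. Every intermediate algebra is then selfless.

Simplicity and uniqueness of the trace are well understood for inclusions of finite index, through Popa's work on the relative Dixmier property \cite{p2} and the work of Bekka and de la Harpe on groups \cite{bh}. In \cite{ke}, Kunnawalkam Elayavalli points out that Popa's theorem has no selfless analogue. He asks whether, for groups $H\le G$ with infinite conjugacy classes (icc groups), $G$ is $C^*$-selfless if and only if $H$ is. The index is understood to be finite, as in \cite{p2}: an amenable icc group $H$ is not $C^*$-selfless, whereas $H*\Z$ is \cite{o}.

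Here we answer this question positively, and prove the corresponding theorem for $C^*$-algebras. We show more: when the associated subfactor is irreducible, the inclusion itself is selfless. Thus if an icc group $G$ has one $C^*$-selfless subgroup of finite index, then for \emph{every} subgroup $H$ of finite index the ultrapower of $C^*_r(H)$ contains a Haar unitary which is free from $C^*_r(G)$ in the $C^*$-sense. We consider only traces. For other states, selflessness amounts to being simple and purely infinite \cite{g,o}, and finite-index inclusions of such algebras were treated by Izumi \cite{i}.

The closest earlier result is Robert's recent theorem that strict comparison implies selflessness for simple infinite-dimensional algebras with a unique trace \cite{r2}. Our proof follows his scheme, which builds on Ozawa's use of Toeplitz--Pimsner algebras \cite{o}. One takes a semicircular element supplied by Popa's free independence theorem, lifts it to the norm ultrapower, and corrects the lift inside the trace-kernel ideal. The correction requires comparison. For an inclusion, the errors to be corrected lie in the large algebra, while we have comparison only in the small one, and we want the correction to stay there. We resolve this by showing that finite index allows every error to be absorbed by a central, tracially null element of the small algebra.

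We begin in \S\ref{sec-toeplitz} with the facts we need about Toeplitz algebras of completely positive maps. In \S\ref{sec-kernel} we prove two lemmas on the trace-kernel ideal of an inclusion, and in \S\ref{sec-criterion} we use them to obtain a criterion for an inclusion to be selfless. The main theorem is in \S\ref{sec-index}, where we apply the criterion to an inclusion of finite index and to its basic construction. We finish with applications to groups and finite group actions, and with examples which show that the hypotheses are needed.

\section{Toeplitz algebras of completely positive maps}\label{sec-toeplitz}

Suppose that $D$ is a unital $C^*$-algebra and $\Lambda:D\to D$ is completely positive. We write $\TT(D,\Lambda)$ for the universal unital $C^*$-algebra generated by a unital copy of $D$ and an element $R$ such that
\[
R^*dR=\Lambda(d)\quad\text{for }d\in D.
\]
If $\rho$ is a unital homomorphism on $D$ and $V^*\rho(d)V=\rho(\Lambda(d))$ for all $d$, we write $\rho\times V$ for the homomorphism on $\TT(D,\Lambda)$ which extends $\rho$ and sends $R$ to $V$.

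Let $X_\Lambda$ be the Hilbert bimodule obtained from $D\odot D$ with the inner product $\langle a\otimes b,c\otimes d\rangle=b^*\Lambda(a^*c)d$. A pair $(\rho,V)$ as above gives a Toeplitz representation $a\otimes b\mapsto\rho(a)V\rho(b)$ of $X_\Lambda$. Every unital Toeplitz representation arises in this way, with $V$ the image of $1\otimes1$. So $\TT(D,\Lambda)$ is the Toeplitz algebra of $X_\Lambda$ in the sense of Pimsner \cite{pi}. This kind of identification is due to Brownlowe and Raeburn for transfer operators \cite[\S3]{br}, and to Kwa\'sniewski for completely positive maps \cite{kw}. Compressing the Fock representation to the summand of degree zero gives a conditional expectation $\Phi:\TT(D,\Lambda)\to D$ such that
\begin{equation}\label{vacuum}
\Phi(aRbR^*c)=0\quad\text{for }a,b,c\in D.
\end{equation}

\begin{lemma}\label{subalgebra}
Let $D_0$ be a unital $C^*$-subalgebra of $D$ with $\Lambda(D_0)\subset D_0$. Then the canonical homomorphism $\TT(D_0,\Lambda)\to\TT(D,\Lambda)$ is injective.
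\end{lemma}

\begin{proof}
The gauge-invariant uniqueness theorem \cite[Theorem~6.2]{ka} says that $\rho\times V$ is injective on $\TT(D_0,\Lambda)$ provided two conditions hold. There must be an action of $\T$ which fixes $\rho(D_0)$ and scales $V$, and $\rho(d)$ must lie outside the closed span of $\rho(D_0)V\rho(D_0)V^*\rho(D_0)$ for every nonzero $d\in D_0$. The gauge action on $\TT(D,\Lambda)$ gives the first condition, and \eqref{vacuum} gives the second.
\end{proof}

The next proposition is a standard consequence of Pimsner's description of the Toeplitz algebra and Shlyakhtenko's freeness theorem for creation operators \cite{pi,s}; see also \cite[\S\S4.6--4.8]{bo}.

\begin{prop}\label{free}
Let $\tau$ be a faithful tracial state on a unital $C^*$-algebra $A_0$. Denote by $\ell$ the generator of $\TT:=\TT(A_0,\tau(\cdot)1)$, and set $\psi:=\tau\circ\Phi$. Then with respect to $\psi$, the element $\ell+\ell^*$ is standard semicircular and is free from $A_0$. The algebra $\FF:=C^*(A_0,\ell+\ell^*)$ is the reduced free product of $A_0$ and $C^*(1,\ell+\ell^*)$. In particular, $\psi$ is a faithful trace on $\FF$.
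\end{prop}

\section{The trace-kernel ideal of an inclusion}\label{sec-kernel}

From now on, $A$ is a unital $C^*$-algebra with a faithful tracial state $\tau$, and subalgebras contain the unit. For a subalgebra $B$ of $A$, we write $B''$ for its weak closure in the GNS representation of $\tau$. We say that $B$ has \emph{strict comparison} if, for positive $a,b\in M_k(B)$, the inequality $d_\tau(a)<d_\tau(b)$ implies that $a$ is Cuntz subequivalent to $b$. Here $d_\tau(a)=\lim_m(\Tr\otimes\tau)(a^{1/m})$. This property passes to corners.

We fix a free ultrafilter $\omega$ on $\N$. We write $A_\omega$ for the norm ultrapower, $\tau_\omega$ for the limit trace, and
\[
J:=\{x\in A_\omega:\tau_\omega(x^*x)=0\}
\]
for the trace-kernel ideal. It is the kernel of the canonical map $q$ from $A_\omega$ to the tracial ultrapower $(A'')^\omega$. By the Kaplansky density theorem, $q(B_\omega)=(B'')^\omega$ for every subalgebra $B$.

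We will use Kirchberg's $\varepsilon$-test \cite[Lemma~3.1]{kr} in the following form. Consider countably many $*$-polynomial equations in an unknown $x$, with coefficients in $A_\omega$, and possibly also the equation $\tau_\omega(x)=0$. If each finite set of them has arbitrarily good approximate solutions among the contractions (or positive contractions) of $B_\omega$, then there is an exact common solution of the same kind.

\begin{definition}
An inclusion $B\subset A$ is \emph{selfless} if for every separable subalgebra $A_0$ of $A$ there is a Haar unitary $u\in B_\omega$ such that $u$ is free from $A_0$ with respect to $\tau_\omega$, and $\tau_\omega$ is faithful on $C^*(A_0,u)$. We say that $A$ is \emph{selfless} if $A\subset A$ is.
\end{definition}

The conditions on $u$ say that $C^*(A_0,u)$ is the reduced free product of $A_0$ and $C(\T)$. When $A$ is separable we may take $A_0=A$, and we have the usual formulation of the definitions in \cite{r1,hkpr}. In general, passing to $A_0$ just avoids ultrafilters on larger sets. We need the following two theorems.

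\begin{thm}[Robert {\cite[Theorem~3.1]{r1}}]\label{robert}
If $A$ is selfless, then $A$ is simple and infinite-dimensional, $\tau$ is its only tracial state, and $A$ has strict comparison.
\end{thm}

\begin{thm}[Popa \cite{p1,p3}]\label{popa}
Let $N\subset M$ be $\mathrm{II}_1$ factors with $N'\cap M=\C$, and let $Q$ be a countably generated von Neumann subalgebra of $M^\omega$. Then $N^\omega$ contains a diffuse abelian von Neumann subalgebra which is free from $Q$.
\end{thm}

Our arguments use only the following consequence of finite index.

\begin{definition}
A subalgebra $B$ of $A$ is \emph{dominating} if there are a positive linear map $L:A\to B$ and a constant $c$ such that
\[
a\le L(a)\quad\text{and}\quad\tau(L(a))\le c\,\tau(a)\quad\text{for all }a\in A_+.
\]
\end{definition}

For $B=A$, the next lemma is the observation of Kirchberg and R{\o}rdam that $J$ is a $\sigma$-ideal \cite{kr}. Our point is that $e$ can be taken in $B_\omega$, although it must commute with elements outside $B_\omega$.

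\begin{lemma}\label{cutoff}
Suppose that $B$ is a dominating subalgebra of $A$, and that $D$ is a separable subalgebra of $A_\omega$. Then there is a positive contraction $e\in B_\omega\cap J$ which commutes with $D$ and satisfies $ex=x$ for all $x\in D\cap J$. For any such $e$,
\begin{equation}\label{cutnorm}
\|(1-e)x\|\le\|q(x)\|\quad\text{for }x\in D.
\end{equation}
\end{lemma}

\begin{proof}
Applying $L$ termwise gives a positive map $L_\omega:A_\omega\to B_\omega$ which satisfies the same two inequalities. So for $x\in J$, the element $L_\omega(x^*x)$ belongs to $B_\omega\cap J$. Let $(f_i)$ be an increasing approximate identity for $B_\omega\cap J$. Then for $x\in J$ we have
\[
\|x(1-f_i)\|^2=\|(1-f_i)x^*x(1-f_i)\|\le\|(1-f_i)L_\omega(x^*x)(1-f_i)\|\to0.
\]
Thus $(f_i)$ is an approximate identity for all of $J$. By \cite[Theorem~1]{a}, its convex hull contains an approximate identity for $J$ which is quasicentral in $A_\omega$. This convex hull lies in $B_\omega\cap J$.

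Now choose dense sequences $(d_k)$ in $D$ and $(x_k)$ in $D\cap J$. We have shown that the equations $ed_k=d_ke$, $ex_k=x_k$ and $\tau_\omega(e)=0$ have approximate solutions among the positive contractions of $B_\omega$, and the $\varepsilon$-test gives $e$. Finally, the contractive map $x\mapsto(1-e)x$ vanishes on $D\cap J$. It therefore factors through $q(D)$, which proves \eqref{cutnorm}.
\end{proof}

The second lemma is a relative version of a step in \cite{r2}. It is in the spirit of Matui and Sato's excision in small central sequences \cite{ms}.

\begin{lemma}\label{excision}
Suppose that $B\subset P\subset A$, that $B$ is dominating in $A$ and has strict comparison, that $B''$ is a $\mathrm{II}_1$ factor, and that $(P'')'\cap A''=\C$. Let $D$ be a separable subalgebra of $A_\omega$, and let $e\in B_\omega\cap J$ be a positive contraction. Then there exists $r\in P_\omega$ such that
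\[
r^*xr=\tau_\omega(x)e\quad\text{for all }x\in D.
\]
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$. By the $\varepsilon$-test, it is enough to find a contraction $r\in P_\omega$ such that
\begin{equation}\label{goal}
\|r^*xr-\tau_\omega(x)e\|\le4\sqrt\delta\,\|x\|\quad\text{for }x\in D.
\end{equation}

We first work modulo $J$. Our hypotheses imply that $P''\subset A''$ is an irreducible inclusion of $\mathrm{II}_1$ factors. Let $Q$ be the von Neumann algebra generated by $q(D)$. Theorem~\ref{popa} gives a projection $p\in(P'')^\omega$ of trace $\delta$ which is free from $Q$. In the $L^2$-space of the algebra generated by $Q$ and $p$, let $\Pi$ be the projection onto the closed span of the reduced words whose first letter is in $Q$. Then $\Pi p\Pi=\delta\Pi$, so $\|\Pi p\|\le\sqrt\delta$. If $h\in Q$ has trace zero, then $(1-\Pi)h(1-\Pi)=0$, and hence
\[
\|php\|=\|p\Pi hp+p(1-\Pi)h\Pi p\|\le2\sqrt\delta\,\|h\|.
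\]
Choose a projection $p_0\in(B'')^\omega$ of trace $\delta$. Since $(P'')^\omega$ is a factor, it contains $v$ with $v^*v=p_0$ and $vv^*=p$. We lift $v$ to a contraction $w\in P_\omega$, and $p_0$ to a positive contraction $g\in B_\omega$. Taking $h=q(x)-\tau_\omega(x)1$ gives
\begin{equation}\label{modJ}
\|q(w^*xw-\tau_\omega(x)g)\|=\|v^*hv\|\le4\sqrt\delta\,\|x\|\quad\text{for }x\in D.
\end{equation}

Next we apply Lemma~\ref{cutoff} to $C^*(D,w,g)$, and call the resulting element $f$. Then $b:=(1-f)g$ is a positive contraction in $B_\omega$ with $q(b)=p_0$. We claim that there is a contraction $y\in B_\omega$ such that
\begin{equation}\label{SI}
y^*y=e\quad\text{and}\quad by=y.
\end{equation}
Represent $b$ and $e$ by sequences $(b_n)$ and $(e_n)$ of positive contractions in $B$. Fix $\eta\in(0,1)$, and put $b_n':=\eta^{-1}(b_n-1+\eta)_+$. Because $q(b)$ is a projection of trace $\delta$ and $e\in J$, along $\omega$ we have
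\[
d_\tau(b_n')\ge\tau(b_n')\to\delta\quad\text{and}\quad d_\tau((e_n-\eta)_+)\le\eta^{-1}\tau(e_n)\to0.
\]
So for $\omega$-almost all $n$, the element $(e_n-\eta)_+$ is Cuntz subequivalent to $b_n'$ in $B$. By \cite[Proposition~2.4]{ro}, for these $n$ there exists $y_n\in B$ with $y_n^*y_n=(e_n-2\eta)_+$ and $y_ny_n^*\in\overline{b_n'Bb_n'}$. Then $\|y_n^*y_n-e_n\|\le2\eta$ and $\|(1-b_n)y_n\|\le\eta$. Since $\eta$ was arbitrary, the $\varepsilon$-test gives \eqref{SI}.

Both $1-g$ and $f$ are bounded above by $1-b$, so \eqref{SI} implies that $gy=y$ and $fy=0$. We take $r:=wy\in P_\omega$. For $x\in D$ we have
\[
r^*xr-\tau_\omega(x)e=y^*\big(w^*xw-\tau_\omega(x)g\big)y=y^*(1-f)\big(w^*xw-\tau_\omega(x)g\big)y.
\]
Now \eqref{goal} follows from \eqref{cutnorm} and \eqref{modJ}.
\end{proof}

\section{A criterion for selfless inclusions}\label{sec-criterion}

\begin{thm}\label{criterion}
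Let $A$ be a unital $C^*$-algebra with a faithful tracial state $\tau$. Suppose that $B$ is a dominating subalgebra with strict comparison, and that $B''$ is a $\mathrm{II}_1$ factor. Then for every $C^*$-algebra $P$ with $B\subset P\subset A$, the inclusion $P\subset A$ is selfless if and only if $(P'')'\cap A''=\C$.
\end{thm}

The case $B=P=A$ is Robert's theorem. The use of an algebra of paths in the following proof is taken from \cite[\S5]{r2}.

\begin{proof}
First suppose that $P\subset A$ is selfless, and let $x\in(P'')'\cap A''$ have trace zero. There is a separable subalgebra $A_0$ of $A$ with $x\in A_0''$, and hence there is a Haar unitary $u\in(P'')^\omega$ which is free from $x$. Since $u$ commutes with $x$, the trace of $x^*x$ equals that of $x^*uxu^*$, which is zero by freeness. Thus $x=0$.

Now suppose that $(P'')'\cap A''=\C$, and let $A_0$ be a separable subalgebra of $A$. We use the notation $\TT$, $\FF$, $\ell$, $\psi$ of Proposition~\ref{free}. By Theorem~\ref{popa}, there is a self-adjoint $s\in P_\omega$ such that $q(s)$ is standard semicircular and free from $A_0$. Let $D:=C^*(A_0,s)$. The traces on $q(D)$ and $\FF$ are faithful, and the generators have the same joint distribution. So we can identify $q(D)$ with $\FF$ in such a way that $q$ is the identity on $A_0$ and $q(s)=\ell+\ell^*$. We will construct a homomorphism $\sigma:\FF\to A_\omega$ such that
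\begin{equation}\label{splitting}
\sigma|_{A_0}=\id,\qquad\sigma(\ell+\ell^*)\in P_\omega,\qquad q\circ\sigma=\id.
\end{equation}

Let $e\in B_\omega\cap J$ be the element which Lemma~\ref{cutoff} provides for $D$, and put $t:=(1-e)^{1/2}\in B_\omega$. Then $t$ commutes with $D$ and annihilates $D\cap J$, and $q(t)=1$. Write $z$ for the identity function on $[0,1]$, and define
\[
\DD:=\{F\in C([0,1],\FF):F(0)\in A_0\},\qquad
\widetilde\DD:=\{F\in C([0,1],\TT):F(0)\in A_0\}.
\]
There is a homomorphism $C([0,1],D)\to A_\omega$ which sends $k\otimes x$ to $k(t)x$, and it vanishes on $C_0((0,1],D\cap J)$. Since $A_0\cap J=\{0\}$, this ideal is the kernel of the surjection
\[
\{F\in C([0,1],D):F(0)\in A_0\}\to\DD,\qquad F\mapsto q\circ F.
\]
We therefore have a unital homomorphism $\Theta:\DD\to C^*(D,e)$ which is the identity on $A_0$ and satisfies
\[
\Theta(z)=t,\qquad\Theta(z(\ell+\ell^*))=ts,\qquad q(\Theta(F))=F(1).
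\]

Define a completely positive map $\Lambda$ on $\widetilde\DD$ by $\Lambda(F)=\psi(F(1))(1-z^2)$. Its range is contained in $\DD$, so by Lemma~\ref{subalgebra} we may regard $\TT(\DD,\Lambda)$ as a subalgebra of $\TT(\widetilde\DD,\Lambda)$. Lemma~\ref{excision}, applied to $C^*(D,e)$ and $e$, gives $r\in P_\omega$ such that
\[
r^*\Theta(F)r=\tau_\omega(\Theta(F))e=\psi(F(1))(1-t^2)=\Theta(\Lambda(F))\quad\text{for }F\in\DD.
\]
Thus there is a homomorphism $\Theta\times r:\TT(\DD,\Lambda)\to A_\omega$.

In the larger Toeplitz algebra, consider $V:=z\ell+R$. For $a\in A_0$, Equation~\eqref{vacuum} gives $\psi(a^*\ell\ell^*a)=0$, and so
\[
\big((z\ell)^*aR\big)^*\big((z\ell)^*aR\big)=\Lambda(z^2a^*\ell\ell^*a)=0.
\]
Hence both cross terms in $V^*aV$ vanish, and
\[
V^*aV=z^2\ell^*a\ell+\Lambda(a)=z^2\tau(a)+(1-z^2)\tau(a)=\tau(a)1.
\]
The universal property of $\TT$ now gives a homomorphism $\Psi:\TT\to\TT(\widetilde\DD,\Lambda)$ which is the identity on $A_0$ and sends $\ell$ to $V$. Since
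\[
\Psi(\ell+\ell^*)=z(\ell+\ell^*)+R+R^*,
\]
$\Psi$ maps $\FF$ into $\TT(\DD,\Lambda)$. So we can define $\sigma:=(\Theta\times r)\circ\Psi|_{\FF}$. This is the identity on $A_0$, and
\[
\sigma(\ell+\ell^*)=ts+r+r^*\in P_\omega.
\]
Because $r^*r=e\in J$, we have $q(r)=0$, and hence $q(ts+r+r^*)=\ell+\ell^*$. This proves \eqref{splitting}.

It follows from \eqref{splitting} that $\sigma$ is injective and that $\tau_\omega\circ\sigma=\psi$ on $\FF$. So $\tau_\omega$ is faithful on $\sigma(\FF)$, and $S:=ts+r+r^*$ is semicircular and free from $A_0$. If $\mu$ is the distribution function of the semicircle law, which is continuous, then $u:=\exp(2\pi i\mu(S))\in P_\omega$ is a Haar unitary with the required properties.
\end{proof}

\section{Inclusions of finite index}\label{sec-index}

A conditional expectation $E:A\to B$ has \emph{finite index} in the sense of Watatani \cite{w} if there are $u_1,\dots,u_n\in A$ such that $a=\sum_iu_iE(u_i^*a)$ for all $a\in A$. With $\lambda:=\|\sum_iu_iu_i^*\|$, we then have the Pimsner--Popa inequality
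\begin{equation}\label{PP}
a^*a\le\lambda\sum_iE(a^*u_i)E(u_i^*a)=\lambda E(a^*a)\quad\text{for }a\in A.
\end{equation}

We use the matrix form of the basic construction. The formula $\pi(a):=[E(u_i^*au_j)]$ defines a homomorphism $\pi:A\to M_n(B)$. We put $p:=\pi(1)$ and $A_1:=pM_n(B)p$. Let $v$ be the column with entries $E(u_i^*)$. Then $\pi(a)v$ is the column with entries $E(u_i^*a)$, and it follows that
\begin{equation}\label{basic}
v^*v=1,\qquad pv=v,\qquad v^*\pi(a)v=E(a).
\end{equation}
In particular $\pi$ is injective, and $b\mapsto vbv^*$ is an isomorphism of $B$ onto the corner $vv^*A_1vv^*$. We write $\Tr_\tau$ for the trace $\Tr\otimes\tau$ on $M_n(B)$, and put $\kappa:=\Tr_\tau(p)$. Then $\tau_1:=\kappa^{-1}\Tr_\tau$ is a faithful tracial state on $A_1$.

\begin{lemma}\label{dominating}
Suppose that $E:A\to B$ has finite index and that $\tau$ is the only tracial state on $A$. Then $\tau_1\circ\pi=\tau$, the algebra $B$ is dominating in $A$, and $\pi(A)$ is dominating in $A_1$.
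\end{lemma}

\begin{proof}
The first assertion holds because $\tau_1\circ\pi$ is a tracial state. For $a\in A_+$, Equation~\eqref{basic} gives
\[
\tau(E(a))=\Tr_\tau(vv^*\pi(a))\le\Tr_\tau(\pi(a))=\kappa\tau(a).
\]
Together with \eqref{PP}, this shows that $B$ is dominating, with $L=\lambda E$.

Define a positive map $L_1:A_1\to\pi(A)$ by $L_1(X)=\pi\big(\sum_{i,j}u_iX_{ij}u_j^*\big)$. Let $X=YY^*$ with $Y\in A_1$, and put $a_k:=\sum_iu_iY_{ik}$. Since $pY=Y$, the $k$th column of $Y$ is $\pi(a_k)v$. Therefore
\[
X=\sum_k\pi(a_k)vv^*\pi(a_k)^*\le\sum_k\pi(a_ka_k^*)=L_1(X).
\]
By \eqref{PP} and \eqref{basic} we also have
\[
\tau_1(L_1(X))=\sum_k\tau(a_k^*a_k)\le\lambda\sum_k\tau(E(a_k^*a_k))=\lambda\Tr_\tau(Y^*Y)=\lambda\kappa\,\tau_1(X).\qedhere
\]
\end{proof}

\begin{thm}\label{main}
Let $A$ be a unital $C^*$-algebra with a faithful tracial state $\tau$, and let $E:A\to B$ be a conditional expectation of finite index onto a unital subalgebra.
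\begin{itemize}
\item[(i)] Suppose that $A$ is selfless. Then $B$ is selfless if and only if $B''$ is a factor.
\item[(ii)] Suppose that $B$ is selfless. Then $A$ is selfless if and only if $\tau$ is its only tracial state. When $\tau\circ E=\tau$, this happens if and only if $A''$ is a factor.
\item[(iii)] Suppose that $A$ is selfless. Then the inclusion $B\subset A$ is selfless if and only if $(B'')'\cap A''=\C$.
\end{itemize}
\end{thm}

\begin{proof}
By Theorem~\ref{robert}, a selfless algebra has a unique tracial state, and its weak closure is a $\mathrm{II}_1$ factor. So the conditions in (i) and (ii) are necessary.

For (i), suppose that $A$ is selfless and $B''$ is a factor. Then $A_1''=pM_n(B'')p$ is a factor. The subalgebra $\pi(A)$ of $A_1$ has strict comparison, its weak closure is a $\mathrm{II}_1$ factor, and it is dominating by Lemma~\ref{dominating}. So Theorem~\ref{criterion}, applied to $\pi(A)\subset A_1\subset A_1$, shows that $A_1$ is selfless. Hence $A_1$ has strict comparison, and so does its corner $B$. Since $A$ is infinite-dimensional and is a finitely generated $B$-module, the factor $B''$ is of type $\mathrm{II}_1$. Theorem~\ref{criterion}, applied to $B\subset B\subset B$, now shows that $B$ is selfless.

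For (ii), suppose that $B$ is selfless. If $\tau$ is the only tracial state on $A$, then $A''$ is a factor, and $B$ is dominating by Lemma~\ref{dominating}. If instead $A''$ is a factor and $\tau\circ E=\tau$, then $B$ is dominating by \eqref{PP}. In either case, Theorem~\ref{criterion} with $P=A$ shows that $A$ is selfless.

For (iii), note that either of the two conditions implies that $B''$ is a factor, and hence by (i) that $B$ is selfless. Since $B$ is dominating by Lemma~\ref{dominating}, the equivalence is Theorem~\ref{criterion} with $P=B$.
\end{proof}

We can now answer the question in \cite{ke}.

\begin{cor}\label{groups}
Let $G$ be a nontrivial icc group, and let $H$ be a subgroup of finite index. Then the following are equivalent:
\begin{itemize}
\item[(1)] $H$ is $C^*$-selfless;
\item[(2)] $G$ is $C^*$-selfless;
\item[(3)] the inclusion $C^*_r(H)\subset C^*_r(G)$ is selfless.
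\end{itemize}
In particular, if two icc groups have isomorphic subgroups of finite index and one of them is $C^*$-selfless, then so is the other.
\end{cor}

\begin{proof}
The canonical expectation of $C^*_r(G)$ onto $C^*_r(H)$ preserves the canonical trace. It has finite index, because we can take the $u_i$ to be coset representatives. Each conjugacy class in $G$ is a finite union of conjugates of any one of the $H$-conjugacy classes which it contains. So every element of $G\setminus\{1\}$ has infinitely many $H$-conjugates, and $L(H)'\cap L(G)=\C$. Thus (1) implies (2) by Theorem~\ref{main}(ii), and (2) implies (3) by Theorem~\ref{main}(iii). That (3) implies (1) is immediate from the definition.
\end{proof}

The same proof applies to reduced group $C^*$-algebras twisted by a $2$-cocycle on $G$. Our next application requires no Rokhlin property or approximate innerness.

\begin{cor}\label{actions}
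Let $\alpha$ be an action of a finite group $G$ on a selfless $C^*$-algebra $A$. Suppose that the extension of $\alpha_g$ to $A''$ is outer for every $g\ne1$. Then the inclusions $A^\alpha\subset A$ and $A\subset A\rtimes_\alpha G$ are selfless.
\end{cor}

\begin{proof}
The trace $\tau$ is unique, and hence invariant. We give $A\rtimes_\alpha G$ the trace $\tau\circ E$, where $E$ is the canonical expectation, which has finite index. Since the action on $M:=A''$ is outer, both $M^\alpha\subset M$ and $M\subset M\rtimes_\alpha G$ are irreducible inclusions of $\mathrm{II}_1$ factors. So parts (ii) and (iii) of Theorem~\ref{main} show that $A\subset A\rtimes_\alpha G$ is selfless.

The algebra $A^\alpha$ is isomorphic to a corner of $A\rtimes_\alpha G$, and so it has strict comparison. It is dominating in $A$, with $L=\sum_g\alpha_g$, and its weak closure is $M^\alpha$. Thus Theorem~\ref{criterion} applies to $A^\alpha\subset A$.
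\end{proof}

The following examples show that the conditions in Theorem~\ref{main} are not automatic.

\begin{example}
Let $B$ be selfless. The diagonal inclusion $B\subset B\oplus B$ has finite index, and $B\oplus B$ is not selfless. On the other hand, $M_2(B)$ is selfless by Theorem~\ref{main}(ii), but the inclusion $B\subset M_2(B)$ is not, by Theorem~\ref{main}(iii).
\end{example}

\begin{example}
Simplicity of $B$ cannot replace the condition in Theorem~\ref{main}(i). Let $A=\bigotimes_{k\ge1}M_{2^k}(\C)$, which has strict comparison and a unique trace, and hence is selfless. Let $w_k\in M_{2^k}(\C)$ be the diagonal matrix with entries $-1,1,\dots,1$, and put $\alpha:=\bigotimes_k\Ad w_k$. There are matrix units in the successive tensor factors which form a central sequence and which $\alpha$ multiplies by $-1$. So $\alpha$ is outer. Therefore $A\rtimes_\alpha\Z/2\Z$ is simple \cite{ki}, and it follows that $B:=A^\alpha$ is simple and has finite index in $A$. However, $\sum_k\|1-w_k\|_2<\infty$, so the products $w_1\otimes\dots\otimes w_k$ converge in $A''$ to a unitary $w$ which implements $\alpha$. This $w$ is a non-scalar central element of $B''$, and so $B$ is not selfless.
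\end{example}

\end{document}
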